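\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mPi}{\mathbf{\Pi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}

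\title{Maintaining John Ellipsoids Under Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give algorithms and lower bounds for maintaining the John ellipsoid of a point set in $\R^d$ under $n$ insertions and deletions. For every integer $c\geq1$, we maintain a $(c+\eps)$-approximate John ellipsoid in amortized time $\Ot(n^{1/c}d^2)\cdot\poly(c/\eps)$ against an adaptive adversary. This yields an $O(\sqrt d)$-rounding of the symmetric convex hull in time $\Ot(n^{0.01}d^2)$, and an $O(\sqrt{d\log n/\log\log n})$-rounding in time $\Ot(d^2)$. We prove unconditionally that this trade-off is the best possible for algorithms with read-only access to the points and small working memory. For these algorithms, a fixed non-integer approximation factor $\gamma>1$ costs $n^{1/\lfloor\gamma\rfloor}$ reads per update, up to factors polynomial in $d$ and logarithms. We also maintain a $(1+\eps)$-approximation in amortized time $\Ot(d^2)\cdot\poly(1/\eps)$ under deletions alone or insertions alone. When both occur, this accuracy needs nearly linear update time under SETH, whatever the memory.
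\end{abstract}

\section{Introduction to Dynamic John Ellipsoids}\label{sec:intro}

This paper is about keeping the John ellipsoid of a point set up to date while the set changes. For $\mM\succ0$, write $\cE(\mM)=\{x: x^\top\mM^{-1}x\leq1\}$.

\begin{definition}\label{def:john}
Let $P\subset\R^d$ be a finite multiset and $\gamma\geq1$. A matrix $\mM\succ0$ is a \emph{$\gamma$-approximate John ellipsoid} of $P$ if $P\subseteq\cE(\mM)$ and there are weights $w\in\R^P_{\geq0}$ with
\begin{equation}\label{eq:cert}
\mM\preceq\sum_{a\in P}w_a\,aa^\top\qquad\text{and}\qquad\sum_{a\in P}w_a\leq\gamma d .
\end{equation}
\end{definition}

\paragraph{Motivation.} By John's theorem \cite{Joh48}, the origin-centered ellipsoid $\cE(\mM_*)$ of least volume containing $P$ satisfies Definition~\ref{def:john} with $\gamma=1$. The standard static algorithms attain $\gamma=1+\eps$ \cite{Kha96,Tod16,CCLY19}. Condition \eqref{eq:cert} implies
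\begin{equation}\label{eq:trace}
\tr(\mH\mM)\leq\gamma d\cdot\max_{a\in P}a^\top\mH a\qquad\text{for all }\mH\succeq0 .
\end{equation}
With $\mH=\mM_*^{-1}$, this shows that the volume of $\cE(\mM)$ is within a factor $\gamma^{d/2}$ of the minimum. With $\mH$ of rank one, it shows that $\cE(\mM)$ is a \emph{$\sqrt{\gamma d}$-rounding}:
\[
(\gamma d)^{-1/2}\,\cE(\mM)\subseteq\conv(\pm P)\subseteq\cE(\mM).
\]
Thus $d^2$ numbers describe the extent of $P$ in every direction, however large $P$ is.

\paragraph{Our Goal.} The set $P$ starts empty and undergoes at most $n\geq \max(d,2)$ updates, each inserting or deleting one point. All points have norm at most $\kappa\geq1$, and $n$ and $\kappa$ are known. Call $P$ \emph{admissible} if $\conv(\pm P)$ contains the unit ball, so that $\kappa$ bounds its aspect ratio. After each update, the algorithm outputs a matrix, which must be a $\gamma$-approximate John ellipsoid whenever $P$ is admissible. We ask how small $\gamma$ can be when the cost of an update is polynomial in $d$ and $\log\kappa$ and far below $n$.

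We use two measures of cost. The first is the number of arithmetic operations. The second is the number of points inspected in the \emph{bounded-space model}, a geometric form of the model introduced for graphs in \cite{AHKNV26}. Here the inserted points are listed in a read-only array, and a deletion sets a flag in the corresponding cell. The algorithm is told which cell each update affects, and it keeps $S$ bits from one update to the next. It pays one unit for each cell it reads. Computation within an update and access to a random string are free, and the output is write-only.

\paragraph{Prior Results.} In low dimension, dynamic coresets \cite{AHV04,Cha09} give $\gamma=1+\eps$, at an update cost exponential in $d$. In high dimension, the streaming algorithms of \cite{MMO22,WY22} maintain roundings that lose the square root of a logarithm over John's bound, and \cite{MMO24} extends this to non-symmetric hulls. These algorithms handle insertions only. We know of no published algorithm that supports deletions and keeps $\gamma$ constant, or even polylogarithmic, in time polynomial in $d$ and sublinear in $n$.

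\subsection{Our Contribution}

We give such an algorithm, and we determine the trade-off between approximation and update cost for algorithms with small memory. Throughout, $c\geq1$ is an integer, $\eps\in(0,1]$, and $\Ot$ hides factors polylogarithmic in $n$, $\kappa$, and $c/\eps$.

\begin{theorem}[Main Theorem (Algorithm)]\label{thm:alg}
Algorithm~\ref{alg:main} maintains a $(c+\eps)$-approximate John ellipsoid under insertions and deletions in amortized time $\Ot(n^{1/c}d^2)\cdot\poly(c/\eps)$. With probability at least $1-1/n$ all its outputs are correct, even against an adaptive adversary. In the bounded-space model, a deterministic variant uses $\Ot(cd^2)$ bits and an amortized $\Ot(n^{1/c}d)\cdot\poly(c/\eps)$ reads.
\end{theorem}

\begin{theorem}[Main Theorem (Lower Bound)]\label{thm:lb}
There is an absolute constant $C$ for which the following holds. Let $n\geq d\geq Cc^4\eps^{-3}\log n$, $\kappa\geq d^{c+3/2}$, and $S,t\geq1$. Consider a randomized algorithm in the bounded-space model with $S$ bits. Suppose that on every fixed sequence of at most $n$ updates, it makes at most $tn$ reads in expectation, and each output at an admissible set is a $(c+1-\eps)$-approximate John ellipsoid with probability at least $1-1/n$. Then
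\[
S\cdot t=\Omega\big(\eps^3c^{-4}(n/d)^{1/c}\big).
\]
If $c+1$ divides $d$, the bound with $\eps=1$ also holds when a correct output is only required to contain $P$ and to have at most $(c/22)^{d/2}$ times the minimum volume.
\end{theorem}

\begin{corollary}[Optimal Trade-off]\label{cor:tight}
Consider algorithms in the bounded-space model that work for all $d$ and $\kappa$ and keep $\poly(d,\log(n\kappa))$ bits.
\begin{enumerate}
\item For each fixed non-integer $\gamma>1$, the optimal amortized number of reads is $n^{1/\lfloor\gamma\rfloor}$, up to a factor $\poly(d,\log(n\kappa))$.
\item With $\poly(d,\log(n\kappa))$ amortized reads, the optimal $\gamma$, as a function of $n$, is $\Theta(\log n/\log\log n)$. The same is true if we only ask for an enclosing ellipsoid of volume at most $\gamma^{d/2}$ times the minimum.
\end{enumerate}
\end{corollary}

The loss in approximation comes from mixing the two kinds of update, as the next two theorems show.

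\begin{theorem}[Partially Dynamic Algorithms]\label{thm:partial}
Starting from at most $n$ points, we can maintain a $(1+\eps)$-approximate John ellipsoid under deletions in total time $\Ot(nd^2\eps^{-4})$. Starting from an admissible set, we can maintain one under insertions, up to $n$ points in all, in total time $\Ot(nd^2\eps^{-10})$. Both algorithms succeed with probability at least $1-1/n$ against an adaptive adversary.
\end{theorem}

\begin{theorem}[Lower Bound for Unrestricted Memory]\label{thm:seth}
Assume the Strong Exponential Time Hypothesis (SETH) for randomized algorithms. For every $\beta\in(0,1)$ there is $\eps>0$ such that no word-RAM algorithm with success probability $2/3$ maintains a $(1+\eps)$-approximate John ellipsoid under insertions and deletions in amortized time $n^{1-\beta}\poly(d,\log\kappa)$.
\end{theorem}

\begin{remark}
Two questions remain open. With unrestricted memory, our lower bound covers only $\gamma$ close to $1$, so we do not rule out a constant $\gamma$ in time $\poly(d,\log(n\kappa))$. Also, our lower bounds concern Definition~\ref{def:john} and volume. They do not apply to an algorithm that promises only a $\sqrt{\gamma d}$-rounding.
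\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Reference & Updates & Rounding factor & Amortized time\\
\midrule
\cite{CCLY19}, from scratch & both & $(1+\eps)\sqrt d$ & $\Ot(nd^2)$\\
\cite{MMO22}* & insertions & $O(\sqrt{d\log\kappa})$ & $\Ot(d^2)$\\
Theorem~\ref{thm:partial} & one kind & $(1+\eps)\sqrt d$ & $\Ot(d^2)$\\
Theorem~\ref{thm:alg} & both & $\sqrt{(c+\eps)d}$ & $\Ot(n^{1/c}d^2)$\\
Theorem~\ref{thm:alg} & both & $O(\sqrt{d\log n/\log\log n})$ & $\Ot(d^2)$\\
\bottomrule
\end{tabular}
\caption{Update times, with $\eps$ and $c$ treated as constants in the first four rows. The starred algorithm is a streaming algorithm and never revisits a point. The output matrix itself has $d^2$ entries.}
\end{table}

\subsection{Overview of Approach}

Two natural approaches run into trouble. One is to store the few points that support the ellipsoid and to recompute when one of them is deleted. An adversary can then force a pass over the data at every update. The other is to combine small coresets along a tree, as in \cite{HK20}. Composable coresets for determinant maximization, however, lose a factor of about $d^d$ in the determinant \cite{IMOR20}.

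\paragraph{Our Algorithm.} We replace the constraints $a^\top\mX^{-1}a\leq1$ by the penalty $\frac1q\sum_a(a^\top\mX^{-1}a)^q$, with $q$ logarithmic in $n$. This gives the matrix potential for $\ell_{2q}$ Lewis weights \cite{CP15,GSZ26}. The matrix $\mX$ is usable as long as it satisfies a spectral \emph{rounding condition}. When the condition may have failed, we restore it by rank-one steps that lower the potential. Restoring a rounding condition without raising the objective is a technique of \cite{FLPS22}, where it is applied to a vector of weights in a static algorithm.

We work with matrices because deleting a point then lowers the potential as well. The decrease is $1/q$ times the damage that the deletion can do to the rounding condition. Since the potential has range $\Ot(d)$, any sequence of deletions causes only $\Ot(d)$ passes over the data. For insertions we use $c$ levels of the logarithmic method \cite{BS80} and output the \emph{sum} of the levels' matrices. Each level then adds about $1$ to $\gamma$.

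\paragraph{Our Lower Bound.} Take many random unit vectors, and then insert much longer points that span all but a small random subspace $U$. The old points have short projections on $U$, so the John ellipsoid is thin there. But one old point could have been lying inside $U$, and an algorithm with little memory cannot exclude this without rereading many of them. It must therefore cover most of the unit sphere of $U$. Certifying such an ellipsoid takes weight almost $d$ on the old points. We nest this construction on $c$ time scales, arranged like the epochs of \cite{FS89}. The innermost points need weight almost $d$ as well, for a total of almost $(c+1)d$.

\subsection{Applications and Related Work}

\paragraph{Experimental design.} After normalization, the weights in \eqref{eq:cert} form a design whose largest prediction variance is at most $\gamma d$, where $d$ is optimal \cite{KW60}. Our algorithm has explicit weights, so it maintains such a design over a changing set of experiments.

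\paragraph{Dynamic algorithms.} Regularization is used to resist deletions in decremental matching \cite{JJST22,CST23}. Leverage score overestimates are maintained against an adaptive adversary in \cite{LPTWY25}, also by reduction to a decremental structure. A separation between partially and fully dynamic least squares regression is proved in \cite{JPW23}, and \cite{BGG+25} treats dynamic diameter in high dimension. Rank-one steps go back to the early algorithms for the John ellipsoid \cite{Kha96,Tod16}, and \cite{DG22} takes them along approximate eigenvectors to compute Tyler's estimator.

\subsection{Notation and Preliminaries}

Matrices are bold, and $\|\cdot\|$ is the Euclidean or spectral norm. We often use that $a\in\cE(\mM)$ if and only if $aa^\top\preceq\mM$, and that then $u^\top\mM u\geq\|a\|^2$ for $u=a/\|a\|$.

\begin{fact}[\cite{KW92}]\label{fact:power}
Let $\mH\succ0$ be $d\times d$ and $\delta,\zeta\in(0,1)$. Using $O(\delta^{-1}\log(2d/\zeta))$ products with $\mH$, the power method with a random start returns a unit vector $u=\textsc{Power}(\mH)$ such that $u^\top\mH u\geq(1-\delta/4)\lambda_{\max}(\mH)$ with probability at least $1-\zeta$.
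\end{fact}

\begin{fact}[{\cite[Lemma 2.2]{DG03}}]\label{fact:proj}
Let $x$ be uniform on the unit sphere of $\R^D$, let $\mPi$ be an orthogonal projection of rank $k<D$, and let $\alpha\in(0,1]$. Then $\Pr[\|\mPi x\|^2\geq(1+\alpha)k/D]\leq\exp(\frac k2(\ln(1+\alpha)-\alpha))\leq e^{-k\alpha^2/12}$.
\end{fact}

\section{Our Algorithm}\label{sec:alg}

The points are divided among a small buffer and $c$ \emph{levels}. Between rebuilds, a level sees only deletions. Fix $\delta\in(0,1/10]$, and set
\[
q=\lceil\delta^{-1}\ln(2n)\rceil\qquad\text{and}\qquad\eta=\delta/(8q).
\]
A level holds a multiset $Q$ of at most $n$ points and a matrix $\mX\succ0$. Define
\[
\tau_a=a^\top\mX^{-1}a,\qquad\hX=\delta\mI+\sum_{a\in Q}\tau_a^{q-1}aa^\top,
\]
and the potential
\begin{equation}\label{eq:pot}
\cG_Q(\mX)=\ln\det\mX+\delta\tr(\mX^{-1})+\frac1q\sum_{a\in Q}\tau_a^q .
\end{equation}
Its gradient is $\mX^{-1}(\mX-\hX)\mX^{-1}$. The \emph{rounding condition} asks that this nearly vanish:
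\begin{equation}\label{eq:round}
(1-\delta)\mX\preceq\hX\preceq(1+\delta)\mX .
\end{equation}

A level stores $\mX$, the scores $\tau_a$, and a matrix $\mL$ with $\mL^\top\mL=\mX^{-1}$. With $\mR=\mL\hX\mL^\top$, condition \eqref{eq:round} reads $\|\mR-\mI\|\leq\delta$. We never form $\hX$ or $\mR$. For a unit vector $u$ and $s=\pm\eta$, the procedure $\textsc{Step}(u,s)$ replaces $\mX^{-1}$ by $\mL^\top(\mI+s\,uu^\top)\mL$. Explicitly, with $y=\mL^\top u$, it sets
\begin{equation}\label{eq:step}
\mL\leftarrow\mL+(\sqrt{1+s}-1)\,uy^\top,\qquad
\mX\leftarrow\mX-\frac{s}{1+s}\mX yy^\top\mX,\qquad
\tau_a\leftarrow\tau_a+s\langle y,a\rangle^2 .
\end{equation}
One step, or one product of $\mR$ with a vector, takes time $\Ot((|Q|+d)d)$.

\begin{algorithm}[!ht]
\caption{Fully Dynamic John Ellipsoid}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\delta=\eps/(20c^2)$, $b=\lceil\delta d\rceil$, and $B=\lfloor n^{1/c}\rfloor+1$. Levels $0,\dots,c-1$ start inactive.
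\State \textbf{On the $m$-th insertion:} put the point in the buffer.
\If{$b$ divides $m$}
\State Let $j$ be the largest integer such that $bB^j$ divides $m$. \Comment{$j<c$ since $B^c>n$}
\State Move all points of the buffer and of levels $0,\dots,j$ into $Q$, and deactivate these levels.
\State Activate level $j$ by calling $\textsc{Start}(Q)$.
\EndIf
\State \textbf{On the deletion of $a$:} drop $a$ from the buffer, or call $\textsc{Remove}(a)$ on its level.
\State \textbf{Output} $\mM=\sum_{a\text{ in buffer}}aa^\top+e^{\delta}\sum_{j\text{ active}}\mX_j$, where $\mX_j$ is the matrix of level $j$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!ht]
\caption{One Level}\label{alg:level}
\begin{algorithmic}[1]
\Procedure{Start}{$Q$}
\State $\mX\leftarrow2\kappa^2\mI$; initialize $\mL$ and $\tau$; call $\textsc{Round}()$; $\mathit{lost}\leftarrow0$
\EndProcedure
\Procedure{Remove}{$a$}
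\State $Q\leftarrow Q\setminus\{a\}$; $\mathit{lost}\leftarrow\mathit{lost}+\tau_a^q$
\State \textbf{if} $\mathit{lost}>\delta$ \textbf{then} call $\textsc{Round}()$ and set $\mathit{lost}\leftarrow0$
\EndProcedure
\Procedure{Round}{}
\Loop
\State $u\leftarrow\textsc{Power}(\mR)$
\If{$u^\top\mR u\geq1+\delta/2$} $\textsc{Step}(u,-\eta)$
\Else
\State $u\leftarrow\textsc{Power}(2\mI-\mR)$
\State \textbf{if} $u^\top\mR u\leq1-\delta/2$ \textbf{then} $\textsc{Step}(u,\eta)$ \textbf{else return}
\EndIf
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

The following lemma, proved in Appendix~\ref{app:tech}, shows that a slightly weakened rounding condition is all we need from a level.

\begin{lemma}[Ellipsoid from the Rounding Condition]\label{lem:output}
Suppose $(1-2\delta)\mX\preceq\hX\preceq(1+\delta)\mX$, and let $w_a=e^\delta\tau_a^{q-1}/(1-2\delta)$. Then
\[
Q\subseteq\cE(e^\delta\mX),\qquad e^\delta\mX\preceq2\delta\mI+\sum_{a\in Q}w_aaa^\top,\qquad\sum_{a\in Q}w_a\leq(1+7\delta)d .
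\]
\end{lemma}

\subsection{Analysis of \textsc{Round}}

We bound the number of steps by comparing the progress of one step with the range of the potential. The range is computed in Appendix~\ref{app:tech}.

\begin{lemma}[Range of the Potential]\label{lem:range}
Let $\Delta=d\ln(2\kappa^2/\delta)$. For all $Q'\subseteq Q$ and $\mX\succ0$, we have $\cG_Q(2\kappa^2\mI)-\cG_{Q'}(\mX)\leq\Delta$.
\end{lemma}

\begin{lemma}[Progress of One Step]\label{lem:step}
Every step taken by \textsc{Round} lowers $\cG_Q$ by at least $\delta^2/(64q)$.
\end{lemma}

\begin{proof}
Let $y=\mL^\top u$ and $\rho=u^\top\mR u=\delta\|y\|^2+\sum_a\tau_a^{q-1}\langle y,a\rangle^2$. Since $\langle y,a\rangle=\langle u,\mL a\rangle$ and $\|\mL a\|^2=\tau_a$, we can write $\langle y,a\rangle^2=\theta_a\tau_a$ with $\theta_a\in[0,1]$. The step multiplies $\tau_a$ by $1+s\theta_a$. As $|qs|\leq1$,
\[
(1+s\theta_a)^q\leq e^{qs\theta_a}\leq1+qs\theta_a+q^2s^2\theta_a^2\leq1+q\theta_a(s+qs^2).
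\]
So the last term of \eqref{eq:pot} changes by at most $(s+qs^2)\sum_a\tau_a^{q-1}\langle y,a\rangle^2$. The middle term changes by $s\delta\|y\|^2\leq(s+qs^2)\delta\|y\|^2$. The first term changes by $-\ln(1+s)\leq-s+s^2$. The total change is therefore at most
\[
-s+s^2+s(1+qs)\rho .
\]
If $\rho\geq1+\delta/2$ and $s=-\eta$, this is at most $\eta\,[1+\eta-(1-\delta/8)(1+\delta/2)]$. If $\rho\leq1-\delta/2$ and $s=\eta$, it is at most $\eta\,[-1+\eta+(1+\delta/8)(1-\delta/2)]$. Since $\eta\leq\delta/8$, both expressions are at most $-\eta\delta/8=-\delta^2/(64q)$.
\end{proof}

\begin{lemma}[Outcome of \textsc{Round}]\label{lem:outcome}
If the last two calls to \textsc{Power} succeed, then \eqref{eq:round} holds when \textsc{Round} returns.
\end{lemma}

\begin{proof}
The first call gives $\lambda_{\max}(\mR)\leq(1+\delta/2)/(1-\delta/4)\leq1+\delta$. Hence $2\mI-\mR\succ0$, and the second call gives $\lambda_{\max}(2\mI-\mR)\leq1+\delta$ in the same way.
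\end{proof}

\section{Analysis of Deletions and Insertions}

We first analyze a level over its whole life and then add up the levels.

\begin{lemma}[Life of a Level]\label{lem:level}
A level started on $N$ points spends total time $\Ot((N+d)d^2\delta^{-4})$ on any sequence of deletions. If all its calls to \textsc{Power} succeed, the hypothesis of Lemma~\ref{lem:output} holds after every operation.
\end{lemma}

\begin{proof}
Between calls to \textsc{Round}, the matrix $\mX$ and the scores are fixed. Deleting $a$ subtracts $\tau_a^{q-1}aa^\top\preceq\tau_a^q\mX$ from $\hX$. After every operation $\mathit{lost}\leq\delta$, so Lemma~\ref{lem:outcome} gives $(1-2\delta)\mX\preceq\hX\preceq(1+\delta)\mX$.

Deleting $a$ also lowers the potential by exactly $\tau_a^q/q$. Thus the potential never increases, and it drops by at least $\delta/q$ between consecutive calls to \textsc{Round}. By Lemmas~\ref{lem:range} and~\ref{lem:step}, there are at most $1+q\Delta/\delta$ calls and at most $64q\Delta/\delta^2$ steps. These bounds hold whatever \textsc{Power} returns, because \textsc{Round} evaluates $u^\top\mR u$ before it takes a step. The loop therefore runs $\Ot(d\delta^{-3})$ times. We take $1/\zeta$ in Fact~\ref{fact:power} to be a sufficiently large polynomial in $n$, $1/\delta$, and $\ln(2\kappa)$. Each run of the loop then costs $\Ot((N+d)d/\delta)$.
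\end{proof}

\subsection{Proof of Main Theorem (Algorithm)}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each call to \textsc{Power} uses fresh randomness, so it fails with probability at most $\zeta$ conditionally on the past. By the choice of $\zeta$, all calls succeed with probability at least $1-1/n$, for any adaptive adversary. Assume that they do.

By Lemmas~\ref{lem:level} and~\ref{lem:output}, every $a\in P$ satisfies $aa^\top\preceq\mM$. Give weight $1$ to each of the at most $b-1<\delta d$ points in the buffer, and give the other points the weights of Lemma~\ref{lem:output}. Then
\[
\mM\preceq2c\delta\mI+\sum_{a\in P}w_aaa^\top\qquad\text{and}\qquad\sum_{a\in P}w_a\leq c(1+8\delta)d .
\]
If $P$ is admissible, then $\mM\succ0$ and $\cE(\mM)\supseteq\conv(\pm P)$ contains the unit ball, so $\mI\preceq\mM$. Hence the weights $w_a/(1-2c\delta)$ satisfy \eqref{eq:cert} with
\[
\gamma=\frac{c(1+8\delta)}{1-2c\delta}\leq c+\frac{10c^2\delta}{0.9}\leq c+\eps .
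\]

Level $j$ is always started on the survivors of fewer than $bB^{j+1}$ consecutive insertions. During $m$ insertions it is started at most $m/(bB^j)$ times. By Lemma~\ref{lem:level} and $d/b\leq1/\delta$, its total time is $m\cdot\Ot((B+1/\delta)d^2\delta^{-4})$. Updating the buffer's matrix and forming $\mM$ take time $O(cd^2)$ per update. Summing over the $c$ levels gives the stated time. The bounded-space variant is in Appendix~\ref{app:space}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
For deletions, use a single level with $\delta=\eps/20$ and output $e^\delta\mX$. Lemma~\ref{lem:level} gives the time, and correctness is the case $c=1$ of the argument above. Insertions are treated in Appendix~\ref{app:insert}.
\end{proof}

\section{A Lower Bound in Bounded Space}\label{sec:lb}

Fix an algorithm with $S$ bits and at most $tn$ expected reads. Until Section~\ref{sec:lbproof}, we assume only that each output at an admissible set contains $P$ with probability at least $1-1/n$.

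Let $\alpha\in(0,1/16]$, and let $k$ be an integer with $k\geq24\alpha^{-2}\ln n$ and $ck<d$. In particular $1/n\leq\alpha$. In this section $B=\lfloor(n/(5cd))^{1/c}\rfloor$, and we suppose that
\begin{equation}\label{eq:B}
B\geq28\,cSt/\alpha^3 .
\end{equation}
Put $N_j=dB^{c+1-j}$ and $r_j=d^{j+1/2}$. The hard sequence first inserts $r_0e_1,\dots,r_0e_d$. These points are never deleted, and they make $P$ admissible. It then calls $\textsc{Run}(1,\R^d)$, which is defined as follows.

\begin{itemize}
\item For $j\leq c$, $\textsc{Run}(j,W_j)$ inserts a batch $A_j$ of $N_j$ independent uniform points on the sphere of radius $r_j$ in the subspace $W_j$. Then, $B$ times, it draws a fresh uniformly random $k$-dimensional subspace $U_j\subset W_j$ and calls $\textsc{Run}(j+1,W_j\cap U_j^\perp)$. Finally it deletes $A_j$.
\item $\textsc{Run}(c+1,W_{c+1})$ inserts a batch $A_{c+1}$, equal to $r_{c+1}$ times an orthonormal basis of $W_{c+1}$, and then deletes it. The moment after the last of these insertions is a \emph{checkpoint}.
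\end{itemize}

All points have norm at most $\kappa$. For each $j$, the calls $\textsc{Run}(j,\cdot)$ themselves make at most $2N_1$ updates in total. So the sequence has length at most $d+2(c+1)N_1\leq5cN_1\leq n$. Conversely, \eqref{eq:B} gives $B\geq c$, and hence
\begin{equation}\label{eq:n}
n\leq5cd(B+1)^c\leq14cN_1 .
\end{equation}

Choose one of the $B^c$ checkpoints uniformly at random. From now on, $A_j$, $W_j$, and $U_j$ refer to this checkpoint, and $\mM$ is the output there. Let $U_{c+1}=W_{c+1}$, so that $\R^d$ is the orthogonal sum of $U_1,\dots,U_{c+1}$. Let $\mPi_j$ be the orthogonal projection onto $U_j$, and let $d_j=\dim W_j=d-(j-1)k$. By Fact~\ref{fact:proj} and a union bound, with probability at least $1-1/n$,
\begin{equation}\label{eq:thin}
\|\mPi_ja\|^2\leq(1+\alpha)\frac{k}{d_j}\,r_j^2\qquad\text{for all }j\leq c\text{ and }a\in A_j .
\end{equation}
So $A_j$ is thin in the directions of $U_j$. We show that the output is not. Let $\phi_j$ be the fraction of unit vectors $u\in U_j$ for which $r_j^2uu^\top\preceq\mM$.

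\begin{lemma}[The Output Covers Unseen Points]\label{lem:blind}
For every $j\leq c$, we have $\E\,\phi_j\geq1-3\alpha$.
\end{lemma}

The proof combines the information argument for the index problem with the idea of fixing most of a random table, as in work on oracles with advice \cite{CDGS18}.

\begin{proof}
Call the execution of $\textsc{Run}(j+1,\cdot)$ that contains the checkpoint the \emph{window}. It is uniform among $B^j$ disjoint executions, so the expected number of reads during it is at most $tn/B^j$. Let $I$ be an independent uniformly random set of $\lceil S/\alpha^2\rceil\leq N_j$ of the cells that hold $A_j$. By \eqref{eq:n} and \eqref{eq:B}, the probability that a cell of $I$ is read during the window is at most
\begin{equation}\label{eq:hit}
\frac{tn}{B^j}\cdot\frac{|I|}{N_j}\leq\frac{14ct\,|I|}{B}\leq\alpha .
\end{equation}

Now fix $I$ and the position of the checkpoint. Let $Z$ consist of the algorithm's random string and all random choices of the sequence before the window, except the points $(a_i)_{i\in I}$. Given $Z$, these points are independent and uniform on the sphere of radius $r_j$ in $W_j$. Let $\sigma$ be the memory at the start of the window. By conditional independence, the mutual informations, measured in bits, satisfy
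\[
\sum_{i\in I}\mathrm{I}(a_i;\sigma\mid Z)\leq\mathrm{I}\big((a_i)_{i\in I};\sigma\mid Z\big)\leq S .
\]
Fix $i\in I$ with $\mathrm{I}(a_i;\sigma\mid Z)\leq\alpha^2$, and let $v$ be a fresh uniform point on the same sphere. By Pinsker's inequality, the laws of $(Z,\sigma,a_i)$ and $(Z,\sigma,v)$ are within total variation distance $\alpha$.

Consider the following test of a triple $(Z,\sigma,x)$. Draw $U_j$ uniformly among the $k$-dimensional subspaces of $W_j$ that contain $x$, and generate the window from $U_j$ as usual. Simulate the algorithm from memory $\sigma$ up to the checkpoint, and abort if it reads a cell of $I$. The test knows the contents of all other cells. It \emph{rejects} if it does not abort and the output violates $xx^\top\preceq\mM$.

If $x=a_i$, then until it aborts, the test follows the algorithm on a valid update sequence. This sequence is independent of the algorithm's random string, and $a_i\in P$ at the checkpoint. So the test rejects with probability at most $1/n$. Therefore, if $x=v$, it rejects with probability at most $1/n+\alpha\leq2\alpha$.

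When $x=v$, rotation invariance shows that, given the past, $U_j$ is uniform and $v/r_j$ is a uniform unit vector of $U_j$. The test then follows the hard sequence itself. So $1-\E\,\phi_j$ is at most the probability of rejecting plus the probability of aborting. Averaging over $I$ and the checkpoint, and using \eqref{eq:hit}, bounds this by $3\alpha$.
\end{proof}

\subsection{Proof of Main Theorem (Lower Bound)}\label{sec:lbproof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We have $(n/d)^{1/c}\leq(5c)^{1/c}(B+1)\leq5(B+1)$. So for each claim it suffices to refute \eqref{eq:B} for some $\alpha=\Omega(\eps/c)$.

\emph{Approximate John ellipsoids.} Let $\gamma=c+1-\eps$, $\alpha=\eps/(16c)$, and $k=\lceil24\alpha^{-2}\ln n\rceil$. If $C$ is large enough, then $\gamma\leq ck\leq\alpha d$. With probability at least $1-2\alpha$, the output is correct and \eqref{eq:thin} holds. By Lemma~\ref{lem:blind}, some outcome with these two properties has $\sum_{j\leq c}\phi_j\geq c(1-5\alpha)$. Fix this outcome and weights $w$ as in \eqref{eq:cert}. Let $\omega_j$ be the total weight of $A_j$.

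We apply $\tr(\mPi_j\,\cdot)$ to \eqref{eq:cert}. Batches newer than $A_j$ are orthogonal to $U_j$. Older points have norm at most $r_j/d$, so together they contribute at most $\gamma d\cdot r_j^2/d^2\leq\alpha r_j^2$. Also, $\tr(\mPi_j\mM)$ is $k$ times the mean of $u^\top\mM u$ over unit vectors $u\in U_j$ when $j\leq c$. Using \eqref{eq:thin} and $d_j\geq(1-\alpha)d$, we get
\[
k\phi_jr_j^2\leq\tr(\mPi_j\mM)\leq\frac{1+\alpha}{1-\alpha}\cdot\frac kd\,\omega_jr_j^2+\alpha r_j^2\qquad(j\leq c).
\]
For the last batch, $A_{c+1}\subseteq\cE(\mM)$ gives
\[
(1-\alpha)d\,r_{c+1}^2\leq\tr(\mPi_{c+1}\mM)\leq\omega_{c+1}r_{c+1}^2+\alpha r_{c+1}^2 .
\]
Since $\sum_j\omega_j\leq\gamma d$, these inequalities imply
\[
\frac{1+\alpha}{1-\alpha}\,\gamma\geq\sum_{j\leq c}(\phi_j-\alpha)+1-2\alpha\geq(c+1)(1-6\alpha).
\]
Hence $\gamma>(c+1)(1-8\alpha)\geq c+1-\eps$, a contradiction.

\emph{Volume.} Let $\alpha=1/(100c)$ and $k=d/(c+1)$, so that $d_j=(c+2-j)k$. If $C$ is large enough, then $k\geq24\alpha^{-2}\ln n$. By Lemma~\ref{lem:blind} and Markov's inequality, $\Pr[\phi_j<0.95]\leq60\alpha$. Since $60c\alpha+2\alpha<1$, there is an outcome in which the output is correct, \eqref{eq:thin} holds, and $\phi_j\geq0.95$ for all $j\leq c$. Fix it.

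For $j\leq c$ and a uniform unit vector $u\in U_j$, let $Y=r_j^2\,u^\top\mM^{-1}u$. Then $\Pr[Y>1]\leq0.05$. Any $k\times k$ matrix $\mH\succeq0$ satisfies
\[
\E(u^\top\mH u)^2=\frac{(\tr\mH)^2+2\tr(\mH^2)}{k(k+2)}\leq3(\E\,u^\top\mH u)^2 .
\]
The Paley--Zygmund inequality thus gives $\Pr[Y>\E Y/2]\geq1/12$, and so $\E Y\leq2$. In other words, $\tr(\mPi_j\mM^{-1})\leq2k/r_j^2$. This also holds for $j=c+1$, because $A_{c+1}\subseteq\cE(\mM)$. By Hadamard's inequality and the AM--GM inequality,
\[
\det\mM^{-1}\leq\prod_{j=1}^{c+1}(2/r_j^2)^k .
\]

We compare $\mM$ with $\mM_0=\sum_{j=1}^{c+1}\frac{4r_j^2}{c+2-j}\mPi_j$. For $a\in A_j$, the component in $U_j$ contributes at most $(1+\alpha)/4$ to $a^\top\mM_0^{-1}a$. The components in $U_{j+1},\dots,U_{c+1}$ contribute at most $(c+1)/(4d^2)$, and the others vanish. The points $r_0e_l$ have $a^\top\mM_0^{-1}a\leq(c+1)/(4d^2)$. So $P\subseteq\cE(\mM_0)$. On the other hand,
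\[
\frac{\det\mM}{\det\mM_0}\geq\left(\frac{(c+1)!}{8^{c+1}}\right)^{k}\geq\left(\frac{c+1}{8e}\right)^d>\left(\frac{c}{22}\right)^d,
\]
which contradicts the volume guarantee.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For the first claim, take $c=\lfloor\gamma\rfloor$. Apply Theorem~\ref{thm:alg} with $\eps=\gamma-c$ and Theorem~\ref{thm:lb} with $\eps=c+1-\gamma$.

For the second, the upper bound is Theorem~\ref{thm:alg} with $c=\lceil\log n/\log\log n\rceil$. For the lower bound, given $c\leq\log n$, let $d$ be the least multiple of $c+1$ above $\log^6n$, and let $\kappa=d^{c+3/2}$. Then $St\leq\log^An$ for a constant $A$ that depends only on the algorithm. With $c=\lfloor\log n/((A+6)\log\log n)\rfloor$, we have $c^{-4}(n/d)^{1/c}=\Omega(\log^{A+2}n)$. For large $n$, Theorem~\ref{thm:lb} with $\eps=1$ therefore forces $\gamma>c$, or $\gamma>c/22$ in the case of volume.
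\end{proof}

\section{A Lower Bound for Unrestricted Memory}

We reduce from Orthogonal Vectors: given sets $\mathcal X,\mathcal Y\subseteq\{0,1\}^m$ of size $N$, decide whether $\langle x,y\rangle=0$ for some $x\in\mathcal X$ and $y\in\mathcal Y$. Under SETH, for every $\beta>0$ there is $C_0$ such that this cannot be done in time $O(N^{2-\beta/2})$ when $m=C_0\log N$ \cite{Wil05}. We obtain a gap from the following protocol.

\begin{fact}[{\cite[Theorem 3.1]{Rub18}}]\label{fact:ma}
For every $T\in[2,m]$ there is a polynomial-time protocol of the following form. Alice holds $x$ and Bob holds $y$. Merlin sends Alice $O(m\log T/T)$ bits, Alice and Bob toss $O(\log m)$ shared coins, and Bob sends Alice $O(T\log T)$ bits. If $\langle x,y\rangle=0$, some message of Merlin makes Alice always accept. Otherwise, for every message, she accepts with probability at most $1/2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
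Choose a constant $T$ for which Merlin has at most $N^{\beta/4}$ possible messages. Bob then has a constant number $F$ of possible messages. Let $K=\poly(\log N)$ be the number of coin strings, padded to a power of $4$. Set $\eps=1/(2F)$ and $d=KF$, and index the coordinates by pairs (coin string, message of Bob).

For $y\in\mathcal Y$, let $J_y$ be the set of $K$ pairs that Bob produces. For $x\in\mathcal X$ and a message $\mu$ of Merlin, let $V_{x,\mu}$ be the set of pairs that Alice accepts. If $\langle x,y\rangle=0$, then $J_y\subseteq V_{x,\mu}$ for some $\mu$. Otherwise $|J_y\cap V_{x,\mu}|\leq K/2$ for all $\mu$.

First insert $4\sqrt K\,e_l$ for every coordinate $l$. Then, for every $y$, insert the $K$ rows of a Hadamard matrix, multiplied by $5$ and placed on the coordinates $J_y$. For each pair $(x,\mu)$ in turn, insert $8\sqrt K\,e_l$ for all $l\notin V_{x,\mu}$, read the output $\mM$, and delete these points again. (To make the sets admissible, multiply all points by $F$ and divide the output by $F^2$.) Let $\mM_0$ be diagonal, with entries $16K$ on $V_{x,\mu}$ and $64K$ elsewhere, and compute $\xi=\tr(\mM_0^{-1}\mM)$.

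Suppose there is no orthogonal pair. Every Hadamard point then has $a^\top\mM_0^{-1}a\leq\frac12\cdot\frac{25}{16}+\frac12\cdot\frac{25}{64}<1$, and the other points lie in $\cE(\mM_0)$ too. By \eqref{eq:trace}, $\xi\leq(1+\eps)d$ for every $(x,\mu)$.

Suppose instead that $J_y\subseteq V_{x,\mu}$. The points on the axes give $\mM_{ll}\geq(\mM_0)_{ll}$ for all $l$. The $K$ points of $y$ form an orthogonal basis of $\R^{J_y}$ and have squared norm $25K$, so $\sum_{l\in J_y}\mM_{ll}\geq25K^2$. Hence $\xi\geq d-K+\frac{25}{16}K>(1+\eps)d$.

The values $\xi$ therefore decide the instance. The reduction makes $n=N^{1+\beta/4}\poly(\log N)$ updates, and both $d$ and $\kappa$ are $\poly(\log N)$. Its total time would be $n^{2-\beta}\poly(\log N)=O(N^{2-\beta/2})$, contradicting SETH.
\end{proof}

\appendix

\section{Technical Proofs: Output of a Level, Range of the Potential}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
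The upper bound on $\hX$ gives $\sum_a\tau_a^q\leq\tr(\mX^{-1}\hX)\leq(1+\delta)d\leq2n$. Hence $\tau_a\leq(2n)^{1/q}\leq e^\delta$, which is the first claim. The lower bound gives $e^\delta\mX\preceq\frac{e^\delta}{1-2\delta}\hX$, and the second claim follows since $e^\delta/(1-2\delta)\leq2$. By H\"older's inequality,
\[
\sum_{a\in Q}\tau_a^{q-1}\leq n^{1/q}\Big(\sum_{a\in Q}\tau_a^q\Big)^{1-1/q}\leq e^\delta(1+\delta)d .
\]
It remains to check that $e^{2\delta}(1+\delta)/(1-2\delta)\leq1+7\delta$ on $[0,1/10]$. The left side is convex, and the inequality holds at both endpoints.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
At $\mX=2\kappa^2\mI$, all scores are at most $1/2$, and $n2^{-q}\leq1$. So $\cG_Q(2\kappa^2\mI)\leq d\ln(2\kappa^2)+\delta d/2+1/q\leq d\ln(2\kappa^2)+d$. For every $\lambda>0$, we have $\ln\lambda+\delta/\lambda\geq1+\ln\delta$. Summing over the eigenvalues of $\mX$ gives $\cG_{Q'}(\mX)\geq d+d\ln\delta$.
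\end{proof}

\section{The Algorithm in Bounded Space}\label{app:space}

We keep Algorithm~\ref{alg:main} and change how a level is stored. The number $m$ of insertions determines the interval of cells that belongs to each level and to the buffer. A level keeps only $\mX$ and $\mathit{lost}$. The buffer, which has fewer than $d$ cells, is reread at every update.

To execute \textsc{Round}, read the cells of the level and compute a minimizer $\mX_*$ of $\cG_Q$. One exists because $\ln\lambda+\delta/\lambda\to\infty$ as $\lambda\to0$ or $\lambda\to\infty$. The gradient vanishes there, so $\mX_*=\hX_*\succeq\delta\mI$. By Lemma~\ref{lem:output}, $\|\mX_*\|\leq2d\kappa^2$. Let $\nu=\delta/(10q)$, and round the entries of $\mX_*$ to obtain a symmetric $\mX$ with $\|\mX-\mX_*\|\leq\nu\delta$. This takes $O(d^2\log(n\kappa/\delta))$ bits, and $(1-\nu)\mX_*\preceq\mX\preceq(1+\nu)\mX_*$. Each score therefore changes by a factor between $(1+\nu)^{-1}$ and $(1-\nu)^{-1}$. It follows that
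\[
(1+\nu)^{-q}\,\mX\preceq\hX\preceq(1-\nu)^{-q}\,\mX ,
\]
which implies \eqref{eq:round}.

To execute $\textsc{Remove}(a)$, read $a$ and add $\tau_a^q$, rounded up to a multiple of $\delta/(2n)$, to $\mathit{lost}$. The counter takes $O(\log n)$ bits and never underestimates, so correctness follows as in Lemma~\ref{lem:level}. When it exceeds $\delta$, the values $\tau_a^q$ of the points deleted since the last call sum to at least $\delta/2$. The same sum evaluated at $\mX_*$ is at least $\delta/4$. So $\min_\mX\cG_Q(\mX)$ has dropped by at least $\delta/(4q)$. By Lemma~\ref{lem:range}, a level calls \textsc{Round} at most $1+4q\Delta/\delta=\Ot(d\delta^{-2})$ times in its life.

Each call at level $j$ reads fewer than $bB^{j+1}$ cells, and the level is started at most $m/(bB^j)$ times. The amortized number of reads is thus $\Ot(cBd\delta^{-2})$, and the memory is $\Ot(cd^2)$ bits. This completes the proof of Theorem~\ref{thm:alg}.

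\section{Insertions Only}\label{app:insert}

We keep a matrix $\mM$, its inverse, and a number $\Omega$ such that $\mM\preceq\sum_{a\in P}w_aaa^\top$ for some nonnegative weights of total at most $\Omega$. The algorithm runs in phases. A phase begins by computing a $(1+\eps^2/8)$-approximate John ellipsoid $\mM$ and setting $\Omega=(1+\eps^2/8)d$. By the first part of Theorem~\ref{thm:partial}, with a smaller failure probability, this takes time $\Ot(nd^2\eps^{-8})$.

When $a$ is inserted, compute $\tau=a^\top\mM^{-1}a$. If $\tau>1+\eps$, let $w=1-1/\tau\geq\eps/2$, add $w\,aa^\top$ to $\mM$, and add $w$ to $\Omega$. By the Sherman--Morrison formula, this takes time $O(d^2)$ and makes the score of $a$ equal to $1$. A new phase begins as soon as $\Omega$ has grown by more than $\eps d$. The output is $(1+\eps)\mM$, which is a $(1+\eps)(1+2\eps)$-approximate John ellipsoid.

To count the phases, let $\Psi=\ln\det\mM-\Omega$. If $P\subseteq\cE(\mM_0)$, then $\tr(\mM_0^{-1}\mM)\leq\Omega$, and $\ln\lambda\leq\lambda-1$ gives
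\begin{equation}\label{eq:psi}
\Psi\leq\ln\det\mM_0-d .
\end{equation}
Each rank-one update raises $\Psi$ by $-\ln(1-w)-w\geq w^2/2\geq\eps w/4$. So a full phase raises $\Psi$ by at least $\eps^2d/4$. Applying \eqref{eq:psi} with $\mM_0$ equal to the newly computed matrix shows that a restart lowers $\Psi$ by at most $\eps^2d/8$. Initially $\mM\succeq\mI$ by admissibility, so $\Psi\geq-2d$. Taking $\mM_0=\kappa^2\mI$ shows that $\Psi\leq2d\ln\kappa$ throughout. Hence there are $O(\eps^{-2}\ln(2\kappa))$ phases. Dividing $\eps$ by $5$ completes the proof of Theorem~\ref{thm:partial}.

\end{document}
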